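\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\B}{\mathcal{B}}

\title{Glicksberg's theorem for the multiplier algebra of a tensor product of C$^{\ast}$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a C$^{\ast}$-algebra pseudocompact if every strictly convergent sequence of its multipliers converges in norm. We show that if $A$ and $B$ are infinite dimensional C$^{\ast}$-algebras whose minimal tensor product satisfies $M(A\otimes B)=M(A)\otimes M(B)$, then $A\otimes B$ is pseudocompact. For unital $B$ we prove that the converse holds for every $A$ precisely when $B$ has Wassermann's slice map property (S), and so in particular when $B$ is nuclear. The converse also holds if one factor is subhomogeneous, or if $A$ and $M(B)$ have property (S). These results contain both Glicksberg's theorem for locally compact spaces and the theorem of Akemann, Pedersen and Tomiyama for $\sigma$-unital algebras.
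\end{abstract}

This paper concerns the multiplier algebra $M(A\otimes B)$ of the minimal tensor product of C$^{\ast}$-algebras $A$ and $B$. It always contains $M(A)\otimes M(B)$, and the two algebras coincide for trivial reasons when both factors are unital or one is finite dimensional. The problem is to decide when else they coincide.

Akemann, Pedersen and Tomiyama proved in~\cite[Theorem 3.8]{apt} that the inclusion is proper when $A$ is $\sigma$-unital and non-unital and $B$ is infinite dimensional. The countability assumption cannot simply be dropped. Indeed, by Glicksberg's theorem~\cite{glicksberg}, infinite completely regular spaces $X$ and $Y$ satisfy $\beta(X\times Y)=\beta X\times\beta Y$ exactly when $X\times Y$ is pseudocompact, and this settles the problem for commutative algebras. Williams~\cite{williams} treated the locally compact case by C$^{\ast}$-algebraic methods, together with the inclusion $C^b(X)\otimes B\subseteq C^b(X,B)$ for arbitrary $B$. For two noncommutative factors, McConnell~\cite{mcconnell} characterised equality of the centres of the two algebras in terms of the Glimm spaces of $A$ and $B$. We know of no earlier criterion for equality of the algebras themselves in this generality.

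We call a C$^{\ast}$-algebra $A$ \emph{pseudocompact} if every strictly convergent sequence in $M(A)$ converges in norm. In \S1 we introduce this notion and a matricial version of it, and determine when a tensor product is pseudocompact (Proposition~\ref{p:product}). In \S2 we show that two infinite dimensional algebras are both pseudocompact if and only if the slices of each multiplier of their tensor product form a relatively compact set (Theorem~\ref{t:compact}). This already solves the problem when one factor is subhomogeneous.

In general the norm of a multiplier is not controlled by its slices. We show nevertheless in \S3 that one half of Glicksberg's theorem holds for all C$^{\ast}$-algebras: if $A$ and $B$ are infinite dimensional and $M(A\otimes B)=M(A)\otimes M(B)$, then $A\otimes B$ is pseudocompact (Theorem~\ref{t:necessary}).

The other half depends on Wassermann's property (S)~\cite{wass_slice}, which all nuclear algebras have. In \S4 we prove it when $B$ is unital with property (S) and $A$ is arbitrary, and also when $A$ and $M(B)$ have property (S) (Theorem~\ref{t:main}). In \S5 we construct a counterexample for every unital $B$ without property (S). Thus the unital C$^{\ast}$-algebras for which Glicksberg's criterion is valid are exactly those with property (S) (Theorem~\ref{t:S}). For an individual pair outside the classes covered by Theorem~\ref{t:main} we obtain a necessary condition, but no characterisation.

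All C$^{\ast}$-algebras $A$ and $B$ below are nonzero, and $\otimes$ and $\odot$ denote the minimal and algebraic tensor products. We let $A$ and $B$ act on Hilbert spaces $H$ and $K$ by their universal representations. Thus every irreducible representation of $A$ occurs on a subspace of $H$, every $\varphi\in A^{\ast}$ extends to a vector functional of the same norm, and $M(A\otimes B)\subseteq (A\otimes B)''\subseteq \B(H\otimes K)$. For $\varphi\in A^{\ast}$ and $\psi\in B^{\ast}$ we use the normal slice maps $R_\varphi=\varphi\otimes\id$ and $L_\psi=\id\otimes\psi$ of Tomiyama~\cite{tomiyama}. They send $M(A\otimes B)$ into $M(B)$ and $M(A)$ respectively. For instance, if $a\in A$ and $(e_\lambda)$ is an approximate unit of $B$, then $aL_\psi(T)$ is the norm limit of the elements $L_\psi((a\otimes e_\lambda)T)$ of $A$. We write
\[
\|T\|_\varepsilon=\sup_{\|\varphi\|\le1}\|R_\varphi(T)\|=\sup_{\|\psi\|\le1}\|L_\psi(T)\|.
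\]

An algebra is \emph{subhomogeneous} if the dimensions of its irreducible representations are bounded by some integer $r$. If this holds for $A$ or for $B$, then
\begin{equation}\label{e:subhom}
\|T\|\le r^2\|T\|_\varepsilon\qquad (T\in M(A\otimes B)).
\end{equation}
For $T\in A\otimes B$ this follows by estimating matrix entries, and the general case follows on multiplying by $a\otimes b$ for contractions $a\in A$ and $b\in B$.

\section{Pseudocompact C$^{\ast}$-algebras}

\begin{definition}
A bounded sequence of elements $x_n\in M(A)\otimes M_{m_n}$ is \emph{escaping} if $\|(a\otimes1)x_n\|\to0$ for every $a\in A$. We say that $A$ is \emph{pseudocompact} if every escaping sequence in $M(A)$ tends to zero in norm. We say that $A$ is \emph{completely pseudocompact} if the same is true for all choices of the sizes $m_n$.
\end{definition}

\begin{lemma}\label{l:positive}
If $A$ is not completely pseudocompact, then there is an escaping sequence of positive elements $x_n\in A\otimes M_{m_n}$ of norm one. If $A$ is not pseudocompact, we may take $m_n=1$.
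\end{lemma}
\begin{proof}
Passing to a subsequence gives an escaping sequence $(y_n)$ with $\|y_n\|>\delta>0$. Choose positive contractions $e_n\in A$ with $\|y_n(e_n\otimes1)y_n^{\ast}\|>\delta^2$, and normalise these elements.
\end{proof}

A self-adjoint escaping sequence in $M(A)$ tends to zero strictly, and strictly convergent sequences are bounded. So the definition agrees with the one given in the introduction.

\begin{remark}\label{r:basic}
Unital algebras are completely pseudocompact. A non-unital algebra with a countable approximate unit $(e_n)$ is not pseudocompact, since $(1-e_n)$ is escaping.

The algebra $C_0(X)$ is pseudocompact if and only if $X$ is. Indeed, $X$ fails to be pseudocompact exactly when it has a locally finite sequence of nonempty open sets. Such sets support an escaping sequence of norm one functions. Conversely, if $(x_n)$ is as in Lemma~\ref{l:positive}, then the sets $\{x_n>\frac12\}$ form a locally finite sequence.
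\end{remark}

Escaping sequences give rise to multipliers in the following way.

\begin{lemma}\label{l:sum}
Let $B_1,B_2,\ldots$ be pairwise orthogonal C$^{\ast}$-subalgebras of $B$. Let $z_n\in A\otimes B_n$ be a bounded sequence such that $(a\otimes1)z_n\to0$ and $z_n(a\otimes1)\to0$ for all $a\in A$. Then $\sum_nz_n$ converges strictly in $M(A\otimes B)$.
\end{lemma}
\begin{proof}
The algebras $A\otimes B_n$ are pairwise orthogonal. Hence the partial sums are bounded, and the series $\sum(a\otimes1)z_n$ and $\sum z_n(a\otimes1)$ converge in norm.
\end{proof}

To apply this to matrices over $A$ we need orthogonal copies of large matrix spaces in $B$.

\begin{lemma}\label{l:matrices}
Suppose that $B$ is not subhomogeneous, and let $(m_n)$ be a sequence of positive integers. Then there are pairwise orthogonal C$^{\ast}$-subalgebras $B_n\subseteq B$, completely positive contractions $v_n:M_{m_n}\to B_n$ and isometries $V_n:\mathbb{C}^{m_n}\to\overline{B_nK}$ such that $V_n^{\ast}v_n(y)V_n=y$ for all $y\in M_{m_n}$.
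\end{lemma}
\begin{proof}
Let $\pi$ be an irreducible representation of dimension at least $N$. For self-adjoint $b\in B$, the operator $\pi(b)$ has at least $N$ spectral points if and only if $1,\pi(b),\ldots,\pi(b)^{N-1}$ are linearly independent. This is an open condition on $b$, and by Kadison's transitivity theorem it holds for some $b_0$. On any line through $b_0$ it can fail only at zeros of a nonzero polynomial, so it holds on a dense set. By Baire's theorem there is a self-adjoint $b$ such that the cardinalities of the spectra of the operators $\pi(b)$, with $\pi$ irreducible, have no finite bound.

By compactness there is $t\in\mathbb{R}$ such that these cardinalities still have no finite bound after intersecting the spectra with any given neighbourhood of $t$. We can therefore choose inductively open sets $O_n\subseteq\mathbb{R}$ and irreducible representations $\pi_n$ such that the closures of the $O_n$ are pairwise disjoint and miss $\{0,t\}$, and $O_n$ contains $m_n$ spectral points of $\pi_n(b)$. Let $g_n\ge0$ be continuous with cozero set $O_n$, and let $B_n$ be the hereditary subalgebra generated by $g_n(b)$. These subalgebras are pairwise orthogonal, and $B_n$ acts irreducibly on a subspace $K_n\subseteq K$ of dimension at least $m_n$.

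Fix $n$, write $m=m_n$, and choose an isometry $V_n:\mathbb{C}^m\to K_n$ and a unit vector $\xi\in K_n$. The transitivity theorem with norm control~\cite[\S2.7]{pedersen}, applied to $M_m(B_n)$, gives a row contraction $c\in M_{1,m}(B_n)$ with $c(\xi\otimes\eta)=V_n\eta$ for all $\eta\in\mathbb{C}^m$. Since $c$ is contractive and preserves the norms of these vectors, $c^{\ast}V_n\eta=\xi\otimes\eta$. So we may take $v_n(y)=c(1\otimes y)c^{\ast}$.
\end{proof}

\begin{proposition}\label{p:product}
Let $A$ and $B$ be C$^{\ast}$-algebras.
\begin{enumerate}
\item[(i)] If $A\otimes B$ is pseudocompact, then so is $A$. If in addition $B$ is not subhomogeneous, then $A$ is completely pseudocompact.
\item[(ii)] Suppose that $A$ and $B$ are both completely pseudocompact, or that they are both pseudocompact and one of them is subhomogeneous. Then $A\otimes B$ is pseudocompact.
\end{enumerate}
\end{proposition}
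\begin{proof}
(i) If $(x_n)$ is escaping in $A$ and $b\in B$ has norm one, then $(x_n\otimes b)$ is escaping in $A\otimes B$. If $x_n\in A\otimes M_{m_n}$ is escaping and the $v_n$ are as in Lemma~\ref{l:matrices}, then $(\id\otimes v_n)(x_n)$ is escaping in $A\otimes B$. In both cases norms are preserved, so Lemma~\ref{l:positive} gives the result.

(ii) We first claim that a bounded sequence $(z_n)$ in $A\otimes B$ with $(a\otimes1)z_n\to0$ for all $a\in A$ tends to zero. Under the first hypothesis, choose finite rank projections $P_n$ on $K$ with $\|(1\otimes P_n)z_n(1\otimes P_n)\|\ge\frac12\|z_n\|$. These compressions form an escaping sequence of matrices over $A$, so they tend to zero. Under the second hypothesis, $(L_{\psi_n}(z_n))$ is escaping for every bounded sequence $(\psi_n)$ in $B^{\ast}$. Hence $\|z_n\|_\varepsilon\to0$, and~(\ref{e:subhom}) applies. This proves the claim, which by symmetry also holds with the factors interchanged.

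Now let $(z_n)$ be escaping in $A\otimes B$. For fixed $a\in A$ we have $(1\otimes b)(a\otimes1)z_n\to0$ for all $b\in B$, so $(a\otimes1)z_n\to0$. A second application of the claim gives $z_n\to0$.
\end{proof}

\section{The slices of a multiplier}

We say that $T\in M(A\otimes B)$ has \emph{compact slices} if the set
\[
Q(T)=\overline{\{R_\varphi(T):\varphi\in A^{\ast},\ \|\varphi\|\le1\}}\subseteq M(B)
\]
is norm compact. By Schauder's theorem this is equivalent to relative compactness of $\{L_\psi(T):\|\psi\|\le1\}$, so the condition is symmetric in $A$ and $B$. It is preserved by taking adjoints, and it holds for every multiplier that lies in $\B(H)\otimes\B(K)$.

The next lemma plays the part of the equicontinuity argument in the proofs of Glicksberg's theorem~\cite{glicksberg},~\cite{frolik}.

\begin{lemma}\label{l:local}
Let $A$ be pseudocompact and $T\in M(A\otimes B)$. If $(a\otimes1)T$ and $T(a\otimes1)$ have compact slices for all $a\in A$, then so does $T$.
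\end{lemma}
\begin{proof}
Suppose not. As $Q(T)$ is bounded, there is $\delta>0$ such that for every finite dimensional subspace $F\subseteq M(B)$ some point of $Q(T)$ has distance greater than $\delta$ from $F$. Since $F$ is weak$^{\ast}$ closed in $B^{\ast\ast}$, there is then a contractive $\psi\in B^{\ast}$ which vanishes on $F$ and satisfies $\|L_\psi(T)\|>\delta$.

Using this, we choose inductively contractions $\psi_n\in B^{\ast}$ and $e_n\in A$, and dense sequences $(y_{n,j})_j$ in the compact sets $Q(T(e_n\otimes1))$, such that
\[
\|L_{\psi_n}(T)e_n\|>\delta\quad\mbox{and}\quad\psi_n(y_{k,j})=0\quad(j,k<n).
\]
Let $Y$ be the closed linear span of all the $y_{k,j}$. Then $\psi_n\to0$ pointwise on $Y$, hence uniformly on compact subsets of $Y$.

Put $x_n=L_{\psi_n}(T)e_n$. For contractions $a\in A$ and $\varphi\in A^{\ast}$ we have
\[
\varphi(ax_n)=\psi_n\big(R_\varphi((a\otimes1)T(e_n\otimes1))\big).
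\]
The argument of $\psi_n$ lies both in $Q(T(e_n\otimes1))\subseteq Y$ and in the fixed compact set $Q((a\otimes1)T)$. Hence $\|ax_n\|\to0$. Thus $(x_n)$ is escaping with $\|x_n\|>\delta$, a contradiction.
\end{proof}

\begin{theorem}\label{t:compact}
If $A$ and $B$ are pseudocompact, then every multiplier of $A\otimes B$ has compact slices. Conversely, if every multiplier of $A\otimes B$ has compact slices and $B$ is infinite dimensional, then $A$ is pseudocompact.
\end{theorem}
\begin{proof}
Let $A$ and $B$ be pseudocompact and $T\in M(A\otimes B)$. Fix $a\in A$ and $b\in B$, and consider first
\[
S=(a\otimes1)T(1\otimes b).
\]
This element need not lie in $A\otimes B$, but $L_\psi(S)\in A$ and $R_\varphi(S)\in B$ for all $\varphi$ and $\psi$. The map $\psi\mapsto L_\psi(S)$ is therefore weak$^{\ast}$-weak continuous from $B^{\ast}$ to $A$. Let $(\psi_n)$ be a bounded sequence in $B^{\ast}$. By the Eberlein--\v{S}mulian theorem we may assume that $x_n=L_{\psi_n}(S)$ converges weakly to some $x\in A$. For $a'\in A$ we have $S(a'\otimes1)\in A\otimes B$, so the sequence $(x_na')$ is relatively compact and converges in norm to $xa'$. Hence $((x_n-x)^{\ast})$ is escaping, and $x_n\to x$ in norm. Thus $S$ has compact slices.

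The element $(1\otimes b)(a\otimes1)T$ has compact slices as well, since it lies in $A\otimes B$. Lemma~\ref{l:local}, with the factors interchanged, now shows that $(a\otimes1)T$ has compact slices. Applying this to $T^{\ast}$ gives the same for $T(a\otimes1)$. By Lemma~\ref{l:local} again, $T$ has compact slices.

For the converse, suppose that $A$ is not pseudocompact and take $(x_n)$ in $A$ as in Lemma~\ref{l:positive}. Since $B$ is infinite dimensional, it contains pairwise orthogonal positive elements $b_n$ of norm one. By Lemma~\ref{l:sum}, $T=\sum x_n\otimes b_n$ is a multiplier. If $\psi_n$ is a state with $\psi_n(b_n)=1$, then $L_{\psi_n}(T)=x_n$. The sequence $(x_n)$ has no norm convergent subsequence, so $T$ does not have compact slices.
\end{proof}

A multiplier with compact slices can also be sliced by functionals that are not normal.

\begin{lemma}\label{l:approx}
Let $T\in M(A\otimes B)$ have compact slices. Let $C\subseteq M(A)$ and $D\subseteq M(B)$ be C$^{\ast}$-subalgebras containing all $L_\psi(T)$, $\psi\in B^{\ast}$, and all $R_\varphi(T)$, $\varphi\in A^{\ast}$, respectively.
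\begin{enumerate}
\item[(i)] For each $\chi\in D^{\ast}$ there is a unique $L_\chi(T)\in C$ with $\varphi(L_\chi(T))=\chi(R_\varphi(T))$ for all $\varphi\in A^{\ast}$.
\item[(ii)] If $D$ is nuclear, then $T$ is a limit of elements of $C\odot D$ in the norm $\|\cdot\|_\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the theorems of Hahn--Banach and Goldstine, $\chi$ is the pointwise limit on $D$ of a bounded net $(\psi_i)$ in $B^{\ast}$. The convergence is uniform on $Q(T)$, so $L_{\psi_i}(T)$ converges in norm. The limit is the required element.

(ii) Given $\delta>0$, nuclearity provides a finite rank map $\theta=\sum_i\chi_i(\cdot)d_i$ on $D$ with $\|\theta(y)-y\|\le\delta$ for $y\in Q(T)$. Put $T_0=\sum_iL_{\chi_i}(T)\otimes d_i$. Then $R_\varphi(T_0)=\theta(R_\varphi(T))$, so $\|T-T_0\|_\varepsilon\le\delta$.
\end{proof}

\begin{corollary}\label{c:subhom}
If $A$ and $B$ are pseudocompact and one of them is subhomogeneous, then $M(A\otimes B)=M(A)\otimes M(B)$.
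\end{corollary}
\begin{proof}
Say $B$ is subhomogeneous. Then $M(B)$ embeds in a product of matrix algebras of bounded size, so it is subhomogeneous and hence nuclear. Combine Theorem~\ref{t:compact}, Lemma~\ref{l:approx}(ii) and~(\ref{e:subhom}).
\end{proof}

The same argument applies to the centre $ZM(A\otimes B)$ without any assumption on representations. Recall that $\mathrm{Glimm}(A)$ is the complete regularisation of the primitive ideal space of $A$.

\begin{corollary}
If $A$ and $B$ are pseudocompact, then $ZM(A\otimes B)=ZM(A)\otimes ZM(B)$, and $\mathrm{Glimm}(A\otimes B)$ is homeomorphic to the product space $\mathrm{Glimm}(A)\times\mathrm{Glimm}(B)$.
\end{corollary}
\begin{proof}
The slices of a central multiplier are central. Moreover $\|\cdot\|=\|\cdot\|_\varepsilon$ on $ZM(A\otimes B)$, because its elements act as scalars in tensor products of irreducible representations. The first assertion thus follows from Theorem~\ref{t:compact} and Lemma~\ref{l:approx}(ii). By~\cite[Theorem 2.2 and Corollary 3.4]{mcconnell}, the first assertion implies the second for any pair of C$^{\ast}$-algebras.
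\end{proof}

\section{Multipliers that are not limits of finite tensors}

In this section we show that pseudocompactness of $A\otimes B$ is always necessary. The difficulty is that an escaping sequence of matrices may have very small slices, so that Theorem~\ref{t:compact} does not detect it. We shall replace such a sequence by one whose terms cannot be approximated by a bounded number of elementary tensors.

\begin{definition}
An element $y\in A\otimes M_k$ is \emph{$d$-simple} if there are contractions $g_1,\ldots,g_d\in\B(H)$ and $b_1,\ldots,b_d\in M_k$ with $\|y-\sum_ig_i\otimes b_i\|\le\frac12$.
\end{definition}

The second case of the following proof uses spin systems, which are a standard source of bounded maps with large completely bounded norm.

\begin{lemma}\label{l:key}
For each $d\in\mathbb{N}$ there is $\sigma_d>0$ with the following property. Let $x\in A\otimes M_m$ be positive, with $\|x\|=1$ and $\|x\|_\varepsilon\le\sigma_d$. Then for some $k$ there is $y\in A\otimes M_k$ which is not $d$-simple, has norm at most $2$, and satisfies
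\begin{equation}\label{e:dominated}
\max\big(\|(a\otimes1)y\|,\|(a\otimes1)y^{\ast}\|\big)\le3\|(a\otimes1)x\|\qquad(a\in A).
\end{equation}
\end{lemma}
\begin{proof}
Put $N=8d^2+1$, $l=2^N$ and $\sigma_d=1/(2l)$. By adding zero rows and columns to $x$, we may assume that $l$ divides $m$. Let $E$ be the hereditary subalgebra of $A\otimes M_m$ generated by $(x-\frac12)_+$. Its support projection is dominated by both $2x$ and $4x^2$. Hence every contraction $z\in E$ satisfies
\begin{equation}\label{e:her}
\|(a\otimes1)z\|\le2\|(a\otimes1)x\|\qquad(a\in A),
\end{equation}
and $z\le2x$ if $z$ is positive.

\emph{Case 1: $E$ is not subhomogeneous.} Choose a subspace $W\subseteq H\otimes\mathbb{C}^m$ of dimension $dm^2+1$ inside a subspace on which $E$ acts irreducibly. Fix a unit vector $\zeta\in W$ and a $\frac14$-net $\zeta_1,\ldots,\zeta_s$ in the unit sphere of $W$. By transitivity there are contractions $z_j\in E$ with $z_j\zeta=\zeta_j$. The diagonal matrix $y=z_1\oplus\cdots\oplus z_s$ is a contraction, and satisfies~(\ref{e:dominated}) by~(\ref{e:her}).

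Suppose that $y$ is $d$-simple, with first factors $g_1,\ldots,g_d$. Then each $\zeta_j$ is within distance $\frac12$ of the subspace $W_0=\sum_i(g_i\otimes M_m)\zeta$. As $\dim W_0\le dm^2$, some unit vector of $W$ is orthogonal to $W_0$. Some $\zeta_j$ is therefore at distance at least $\frac34$ from $W_0$, a contradiction.

\emph{Case 2: $E$ is subhomogeneous.} Then $E$ contains an abelian element~\cite[\S\S6.1--6.2]{pedersen}. That is, there is a positive $z\in E$ of norm one which has rank at most one in every irreducible representation of $E$. Since $E$ is hereditary, the same is true in every irreducible representation of $A\otimes M_m$. Choose an irreducible subspace $H_0\subseteq H$ such that $z$ acts on $H_0\otimes\mathbb{C}^m$ as the projection onto a unit vector $\zeta$.

Write the Schmidt decomposition of $\zeta$ as $\sum_s\sqrt{\lambda_s}\,\xi_s\otimes f_s$, where $(f_s)$ is an orthonormal basis of $\mathbb{C}^m$ and $\lambda_1\ge\cdots\ge\lambda_m\ge0$. Let $\rho=\mathrm{diag}(\lambda_s)$ in this basis, so that $\langle(1\otimes b)\zeta,\zeta\rangle=\Tr(\rho b)$ for $b\in M_m$. Evaluating $z\le2x$ at $\xi_1\otimes f_1$ gives
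\[
\lambda_1\le2\|x\|_\varepsilon\le1/l.
\]
Divide the basis into consecutive blocks of length $l$, and form $\rho'$ from $\rho$ by replacing each $\lambda_s$ with the largest value in its block. Then $\rho\le\rho'$. The entries of $\rho'$ in any block after the first are at most the entries of $\rho$ in the preceding block, so
\[
\Tr(\rho')\le l\lambda_1+1\le2.
\]

The algebra $M_l$ contains $N$ pairwise anticommuting self-adjoint unitaries. Repeating them in each block gives such unitaries $w_1,\ldots,w_N\in M_m$ which commute with $\rho'$. In particular $w_j\rho w_j\le\rho'$. For $\mu\in\mathbb{C}^N$ the matrix $w_\mu=\sum_j\mu_jw_j$ satisfies $w_\mu^{\ast}w_\mu+w_\mu w_\mu^{\ast}=2\|\mu\|^2$, whence $\|w_\mu\|\le\sqrt2\,\|\mu\|$. Define
\[
y=\sum_{j=1}^N\big((1\otimes w_j)z\big)\otimes e_{1j}\in A\otimes M_m\otimes M_N.
\]

Let $\pi$ be any irreducible representation of $A$, and write $(\pi\otimes\id)(z)=t\langle\,\cdot\,,\eta\rangle\eta$ with $\|\eta\|=1$. In this representation $y$ sends each unit vector to a vector of the form $t\big((1\otimes w_\mu)\eta\big)\otimes e_1$ with $\|\mu\|\le1$. Since $1\otimes w_\mu$ commutes with $\pi(a)\otimes1$, it follows that
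\[
\|y\|\le\sqrt2\quad\mbox{and}\quad\|(a\otimes1)y\|\le\sqrt2\,\|(a\otimes1)z\|.
\]
Define $y'$ in the same way as $y$, with $z^{1/2}$ in place of $z$. Then $\|y'\|\le\sqrt2$ and $y=y'(z^{1/2}\otimes1)$, so $\|(a\otimes1)y^{\ast}\|\le\sqrt2\,\|(a\otimes1)z^{1/2}\|$. Together with~(\ref{e:her}), these estimates prove~(\ref{e:dominated}).

Finally, suppose that $\|y-\sum_{i=1}^dg_i\otimes b_i\|\le\frac12$ for contractions $g_i$ and $b_i$. Let $b_{i1},\ldots,b_{iN}\in M_m$ be the first row of $b_i$, so that $\sum_jb_{ij}b_{ij}^{\ast}\le1$. Put $\zeta_j=(1\otimes w_j)\zeta$. Then $\langle y(\zeta\otimes e_j),\zeta_j\otimes e_1\rangle=1$, whereas
\[
|\langle(g_i\otimes b_{ij})\zeta,\zeta_j\rangle|^2\le\|(1\otimes b_{ij}^{\ast})\zeta_j\|^2=\Tr(w_j\rho w_j\,b_{ij}b_{ij}^{\ast})\le\Tr(\rho'\,b_{ij}b_{ij}^{\ast}).
\]
Summing over $i$ and $j$ and using the Cauchy--Schwarz inequality, we get
\[
\frac N2\le\sum_{i=1}^d\sum_{j=1}^N\Tr(\rho'\,b_{ij}b_{ij}^{\ast})^{1/2}\le d\sqrt{2N}.
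\]
Hence $N\le8d^2$, contrary to the choice of $N$.
\end{proof}

\begin{theorem}\label{t:necessary}
Suppose that $M(A\otimes B)\subseteq\B(H)\otimes\B(K)$, as is the case when $M(A\otimes B)=M(A)\otimes M(B)$.
\begin{enumerate}
\item[(i)] If $B$ is infinite dimensional, then $A$ is pseudocompact.
\item[(ii)] If $B$ is not subhomogeneous, then $A$ is completely pseudocompact.
\item[(iii)] If $A$ and $B$ are both infinite dimensional, then $A\otimes B$ is pseudocompact.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from Theorem~\ref{t:compact}. Part (iii) follows from Proposition~\ref{p:product}(ii), once (i) and (ii) are applied with the factors in both orders.

To prove (ii), suppose that $A$ is not completely pseudocompact and take $(x_n)$ as in Lemma~\ref{l:positive}. For any contractive functionals $\psi_n$ on $M_{m_n}$, the slices $L_{\psi_n}(x_n)$ form an escaping sequence in $A$. So $\|x_n\|_\varepsilon\to0$ by (i), and after passing to a subsequence we have $\|x_n\|_\varepsilon\le\sigma_n$. Lemma~\ref{l:key} gives elements $y_n\in A\otimes M_{k_n}$ such that $y_n$ is not $n$-simple and both $(y_n)$ and $(y_n^{\ast})$ are escaping.

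Apply Lemma~\ref{l:matrices} to the sizes $k_n$. By Lemma~\ref{l:sum},
\[
T=\sum_n(\id\otimes v_n)(y_n)
\]
is a multiplier of $A\otimes B$, and $(1\otimes V_n^{\ast})T(1\otimes V_n)=y_n$ for all $n$. By hypothesis $T$ is within distance $\frac12$ of a finite sum of elementary tensors. Splitting its terms, we may write this sum as $\sum_{i=1}^dg_i\otimes b_i$ with all $g_i$ and $b_i$ contractive. Compressing by $1\otimes V_d$ shows that $y_d$ is $d$-simple, a contradiction.
\end{proof}

In view of Remark~\ref{r:basic}, part (i) contains~\cite[Theorem 3.8]{apt}.

\section{The multiplier algebra of $A\otimes B$}

We now turn to the converse, for which we need the following notion of Wassermann~\cite{wass_slice}.

\begin{definition}
A C$^{\ast}$-algebra $D$ has \emph{property (S)} if for every inclusion $C\subseteq E$ of C$^{\ast}$-algebras,
\[
C\otimes D=\{z\in E\otimes D:(\id\otimes\chi)(z)\in C\mbox{ for all }\chi\in D^{\ast}\}.
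\]
\end{definition}

If $z$ belongs to the right hand side and $\theta$ is a bounded finite rank map on $D$, then $(\id\otimes\theta)(z)\in C\odot D$. Hence every algebra with the completely bounded approximation property has property (S). This covers all nuclear algebras, and also the reduced C$^{\ast}$-algebras of free groups~\cite{dch}. Taking $C$ to be an ideal shows that property (S) implies exactness, so that $C^{\ast}(\mathbb{F}_2)$ and $\B(\ell^2)$ do not have it~\cite{wass_group}.

In order to treat non-separable algebras we use two results of Kirchberg.
\begin{enumerate}
\item[(K1)] Every separable subset of a C$^{\ast}$-algebra $D$ lies in a separable C$^{\ast}$-subalgebra $D_0$ for which there is a completely positive contraction $\Phi:D\to D_0^{\ast\ast}$ that is the identity on $D_0$~\cite[Lemma 3.4]{kirchberg}.
\item[(K2)] If $D$ is exact, then for every $A$ the canonical separately normal $\ast$-homomorphism $A^{\ast\ast}\odot D^{\ast\ast}\to(A\otimes D)^{\ast\ast}$ is continuous for the minimal norm~\cite[Theorem 9.3.1]{bo}.
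\end{enumerate}

\begin{lemma}\label{l:separable}
Let $D$ be separable or exact. Then every separable subset of $D$ lies in a separable C$^{\ast}$-subalgebra $D_0$ with the following property: if $z\in A\otimes D$ and $R_\varphi(z)\in D_0$ for all $\varphi\in A^{\ast}$, then $z\in A\otimes D_0$.
\end{lemma}
\begin{proof}
If $D$ is separable take $D_0=D$. Otherwise take $D_0$ and $\Phi$ from (K1). The elements $z$ and $(\id\otimes\Phi)(z)$ of $A\otimes D^{\ast\ast}$ have the same slices, so they are equal, and $z\in A\otimes D_0^{\ast\ast}$. By (K2) there is a $\ast$-homomorphism $A\otimes D^{\ast\ast}\to(A\otimes D)^{\ast\ast}$ which is the identity on $A\otimes D$ and normal in the second variable. It maps $A\otimes D_0^{\ast\ast}$ into the weak$^{\ast}$ closure of $A\otimes D_0$. Thus $z$ lies in the weak closure of $A\otimes D_0$ in $A\otimes D$, which is $A\otimes D_0$.
\end{proof}

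The proof of the next proposition upgrades compactness of the slices to complete compactness in the sense of Saar~\cite{saar}.

\begin{proposition}\label{p:onesided}
Let $A$ be completely pseudocompact, and let $D\subseteq M(B)$ be a separable or exact C$^{\ast}$-subalgebra. Suppose that $T\in M(A\otimes B)$ has compact slices and that $(a\otimes1)T\in A\otimes D$ for all $a\in A$. Then $T\in\B(H)\otimes D$. If $D$ has property (S), then $T\in M(A)\otimes D$.
\end{proposition}
\begin{proof}
Letting $a$ run through an approximate unit shows that $Q(T)\subseteq D$. Apply Lemma~\ref{l:separable} to this compact set. The slices $R_\varphi((a\otimes1)T)$ are also slices of $T$, so
\begin{equation}\label{e:D0}
(a\otimes1)T\in A\otimes D_0\qquad(a\in A).
\end{equation}
Let $F_1\subseteq F_2\subseteq\cdots$ be finite dimensional subspaces with dense union in $D_0$. Suppose for a contradiction that there is $\delta>0$ with $\mathrm{dist}(T,\B(H)\odot F_n)>\delta$ for all $n$.

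For a finite rank projection $P$ on $H$, the compression $T_P=(P\otimes1)T(P\otimes1)$ is a matrix whose entries are slices of $T$. Hence $T_P\in\B(PH)\otimes D_0$. The space $\B(H)\odot F_n$ is weak$^{\ast}$ closed, and $T_P\to T$ weak$^{\ast}$ as $P$ increases. So for each $n$ there is $P=P_n$ with
\[
\mathrm{dist}(T_P,\B(PH)\odot F_n)>\delta,
\]
since otherwise a weak$^{\ast}$ cluster point of best approximants would lie within $\delta$ of $T$.

This distance is the norm of the image of $T_P$ as a matrix over the quotient operator space $D_0/F_n$. By Ruan's theorem~\cite{ruan}, that space embeds completely isometrically in the operators on some Hilbert space. Compressing to a finite dimensional subspace gives a complete contraction $u_n:D_0\to M_{m_n}$ such that
\[
u_n(F_n)=0\quad\mbox{and}\quad\|(\id\otimes u_n)(T_P)\|>\delta.
\]

Let $\chi_{ij}\in D_0^{\ast}$ be the matrix entries of $u_n$, and use Lemma~\ref{l:approx}(i) to define
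\[
x_n=\sum_{i,j}L_{\chi_{ij}}(T)\otimes e_{ij}\in M(A)\otimes M_{m_n}.
\]
Comparing slices gives
\[
(P\otimes1)x_n(P\otimes1)=(\id\otimes u_n)(T_P),\qquad(a\otimes1)x_n=(\id\otimes u_n)((a\otimes1)T).
\]
The first equation shows that $\|x_n\|>\delta$. The second shows that $\|x_n\|\le\|T\|$, and that
\[
\|(a\otimes1)x_n\|\le\mathrm{dist}((a\otimes1)T,A\odot F_n),
\]
which tends to zero by~(\ref{e:D0}). So $(x_n)$ is escaping, contradicting complete pseudocompactness. Therefore $T\in\B(H)\otimes D$.

For $\chi\in D^{\ast}$ the slice $(\id\otimes\chi)(T)$ is the element $L_\chi(T)$ of $M(A)$ given by Lemma~\ref{l:approx}(i). The last assertion follows by applying property (S) to the inclusion $M(A)\subseteq\B(H)$.
\end{proof}

\begin{theorem}\label{t:main}
Let $A$ and $B$ be infinite dimensional C$^{\ast}$-algebras. If $M(A\otimes B)=M(A)\otimes M(B)$, then $A\otimes B$ is pseudocompact. The converse holds under each of the following hypotheses:
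\begin{enumerate}
\item[(i)] $A$ or $B$ is subhomogeneous,
\item[(ii)] $B$ is unital and has property (S),
\item[(iii)] $A$ and $M(B)$ have property (S).
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion is Theorem~\ref{t:necessary}(iii). Suppose that $A\otimes B$ is pseudocompact. By Proposition~\ref{p:product}(i), both factors are pseudocompact, so Corollary~\ref{c:subhom} settles case (i). In the other cases we may therefore assume that neither factor is subhomogeneous. Then both are completely pseudocompact by Proposition~\ref{p:product}(i), and every multiplier has compact slices by Theorem~\ref{t:compact}.

Let $T\in M(A\otimes B)$ and $a\in A$. We claim that $S=(a\otimes1)T$ lies in $A\otimes M(B)$. This is clear in case (ii). In case (iii), note that $(1\otimes b)S\in A\otimes B$ for all $b\in B$. The claim then follows from Proposition~\ref{p:onesided}, with the factors interchanged and $D=A$.

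In both cases $M(B)$ has property (S), so Proposition~\ref{p:onesided} with $D=M(B)$ gives $T\in M(A)\otimes M(B)$.
\end{proof}

For commutative $A$ and $B$ this is Glicksberg's theorem for locally compact spaces. In case (ii) the answer depends on $B$ only through the sizes of its irreducible representations and whether it is finite dimensional.

\begin{corollary}\label{c:trichotomy}
Let $B$ be a unital C$^{\ast}$-algebra with property (S), for instance a unital nuclear one, and let $A$ be any C$^{\ast}$-algebra. Then $M(A\otimes B)=M(A)\otimes B$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $B$ is finite dimensional,
\item[(ii)] $B$ is subhomogeneous and $A$ is pseudocompact,
\item[(iii)] $A$ is completely pseudocompact.
\end{enumerate}
\end{corollary}
\begin{proof}
The statement is trivial if either factor is finite dimensional. Otherwise necessity follows from Theorem~\ref{t:necessary}, and sufficiency from Proposition~\ref{p:product}(ii) and Theorem~\ref{t:main}.
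\end{proof}

\begin{remark}
Let $B$ be unital and infinite dimensional, and either separable or exact. Using only the first conclusion of Proposition~\ref{p:onesided}, the same arguments show that $A\otimes B$ is pseudocompact if and only if $M(A\otimes B)\subseteq\B(H)\otimes B$.
\end{remark}

\section{Examples}

Our first example gives noncommutative, non-unital algebras for which equality holds. The second shows that the two notions of pseudocompactness differ, and the third shows that property (S) cannot be weakened in Theorem~\ref{t:main}(ii).

Say that $A$ has \emph{countable local units} if for each countable set $F\subseteq A$ there is a positive contraction $e\in A$ with $ea=a$ for all $a\in F$. Such an algebra is completely pseudocompact, as we see by taking $F$ to consist of the entries of a sequence as in Lemma~\ref{l:positive}.

\begin{example}
Let $\tau$ be a tracial state on a C$^{\ast}$-algebra $C$, and let $\omega$ be a free ultrafilter on $\mathbb{N}$. The \emph{trace-kernel ideal} $J_\omega$ of the norm ultrapower $C_\omega$ consists of the classes of bounded sequences $(a_n)$ with $\lim_\omega\tau(a_n^{\ast}a_n)=0$.

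This ideal has countable local units. That is a weak form of the $\sigma$-ideal property established in~\cite{kr}, and it can be checked directly. Let $a\in J_\omega$ be represented by positive contractions $a_n$, and put
\[
\delta_n=\tau(a_n)^{1/2}+\tfrac1n,\qquad e_n=\min(1,a_n/\delta_n).
\]
Then $\tau(e_n)\le\tau(a_n)^{1/2}$ and $\|a_n-e_na_n\|\le\delta_n$. So $(e_n)$ defines an element $e\in J_\omega$ with $ea=a$. Any countable subset of $J_\omega$ lies in the hereditary subalgebra generated by one such $a$.

When $J_\omega\neq0$, Corollary~\ref{c:trichotomy} now gives
\[
M(J_\omega\otimes B)=M(J_\omega)\otimes B
\]
for every unital nuclear C$^{\ast}$-algebra $B$.
\qed
\end{example}

The product of a pseudocompact space and a compact space is pseudocompact. The corresponding statement for C$^{\ast}$-algebras is false.

\begin{example}
Let $\mathrm{tr}$ be the normalised trace on $M_n$, and let
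\[
J=\Big\{a\in\prod_{n\ge1}M_n:\mathrm{tr}(a(n)^{\ast}a(n))\to0\Big\}.
\]
This is an ideal of $\prod M_n$ containing $\bigoplus M_n$, and $M(J)=\prod M_n$.

Suppose that $(x_k)$ is an escaping sequence of norm one elements of $J$. Then $x_k(n)\to0$ for each fixed $n$. After passing to a subsequence there are therefore $n_1<n_2<\cdots$ and rank one projections $q_k\in M_{n_k}$ with $\|q_kx_k(n_k)\|>\frac12$. The projection $q=\sum_kq_k$ belongs to $J$, and $\|qx_k\|>\frac12$ for all $k$. This contradiction shows that $J$ is pseudocompact.

On the other hand, let $p_n\in M_n\otimes M_n\subseteq J\otimes M_n$ be the projection onto the vector $n^{-1/2}\sum_ie_i\otimes e_i$. For $a\in J$ we have
\[
\|(a\otimes1)p_n\|^2=\mathrm{tr}(a(n)^{\ast}a(n))\to0,
\]
so $J$ is not completely pseudocompact. By Corollary~\ref{c:trichotomy}, a unital nuclear algebra $B$ satisfies $M(J\otimes B)=M(J)\otimes B$ if and only if it is subhomogeneous.
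\qed
\end{example}

The last example exploits the failure of a tensor product to commute with decreasing intersections. The link between such intersections and slice maps is well known; see~\cite{wass_slice} and~\cite{suzuki}. Here we need an intersection indexed by the first uncountable ordinal $\omega_1$.

\begin{example}\label{e:noS}
Let $B$ be a unital C$^{\ast}$-algebra without property (S). We construct an algebra $A$ with countable local units such that $M(A\otimes B)\ne M(A)\otimes B$.

There are C$^{\ast}$-algebras $C\subseteq E$ and an element $x\in E\otimes B$, not in $C\otimes B$, all of whose slices $(\id\otimes\psi)(x)$ lie in $C$. Adjoining a new unit to $C$ and $E$ preserves these properties, so we may assume that they have a common unit. Let $E$ act on a Hilbert space $H_E$ by its universal representation, and let $\Gamma$ be the unitary group of the commutant $C'$. The ultraweak topology restricts to the weak topology on $E$, so $E\cap C''=C$.

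For $\beta<\omega_1$ define a unital $\ast$-homomorphism
\[
\iota_\beta:E\to\ell^\infty(\Gamma^{\omega_1},\B(H_E)),\qquad\iota_\beta(c)(\gamma)=\gamma_\beta\,c\,\gamma_\beta^{\ast}.
\]
Let $E_\alpha$ be the C$^{\ast}$-algebra generated by the ranges of the $\iota_\beta$ with $\beta\ge\alpha$, and put $E_\infty=\bigcap_{\alpha<\omega_1}E_\alpha$. For $g\in\Gamma$, let $\kappa_g$ be evaluation at the point of $\Gamma^{\omega_1}$ whose coordinates all equal $g$. Checking on generators, we see that
\[
\kappa_1(f)\in E\quad\mbox{and}\quad\kappa_g(f)=g\,\kappa_1(f)\,g^{\ast}\qquad(f\in E_0).
\]

Let $f\in E_\infty$. Like every element of $E_0$, it depends only on the coordinates below some $\alpha<\omega_1$. As $f\in E_\alpha$, it also depends only on the remaining coordinates. So $f$ is constant, and $\kappa_1(f)$ commutes with $\Gamma$. This shows that
\begin{equation}\label{e:intersection}
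\kappa_1(E_\infty)\subseteq E\cap C''=C.
\end{equation}

The maps $\iota_\beta$ all agree on $C$. Hence the elements $(\iota_\beta\otimes\id)(x)$ have the same slices, and are equal to a single element $y$. Thus $y\in E_\alpha\otimes B$ for every $\alpha<\omega_1$. However $(\kappa_1\otimes\id)(y)=x$, so~(\ref{e:intersection}) gives $y\notin E_\infty\otimes B$.

Give $[0,\omega_1)$ the order topology and define
\[
A=\{f\in C_0([0,\omega_1),E_0):f(\alpha)\in E_\alpha\mbox{ for all }\alpha<\omega_1\}.
\]
The characteristic functions $p_\alpha$ of the intervals $[0,\alpha]$ are central projections in $A$, and every countable subset of $A$ lies in some $p_\alpha A$. So $A$ has countable local units. Its multipliers are the bounded continuous functions $f$ on $[0,\omega_1)$ with $f(\alpha)\in E_\alpha$ for all $\alpha$. A continuous map from $[0,\omega_1)$ to a metric space is eventually constant. Hence each multiplier has an eventual value, which must lie in $E_\infty$.

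Let $j_\alpha:E_\alpha\to A$ be the $\ast$-homomorphism sending $c$ to the function equal to $c$ on $[0,\alpha]$ and to zero elsewhere. The elements $T_\alpha=(j_\alpha\otimes\id)(y)$ of $A\otimes B$ are uniformly bounded, and $(p_\beta\otimes1)T_\alpha=T_\beta$ for $\beta\le\alpha$. So there is a multiplier $T$ of $A\otimes B$ with $(p_\alpha\otimes1)T=T_\alpha$ for all $\alpha$.

Suppose that $T\in M(A)\otimes B$. Then $T$ is a limit of finite tensors involving only countably many functions from $M(A)$. Choose $\alpha$ at which all of these functions have reached their eventual values. Evaluating at $\alpha$ gives $y\in E_\infty\otimes B$, a contradiction.
\qed
\end{example}

Combining this example with the results of \S4, we obtain the exact range of validity of Glicksberg's criterion for a unital factor.

\begin{theorem}\label{t:S}
For a unital infinite dimensional C$^{\ast}$-algebra $B$ the following are equivalent:
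\begin{enumerate}
\item[(i)] $B$ has property (S),
\item[(ii)] for every C$^{\ast}$-algebra $A$, the equality $M(A\otimes B)=M(A)\otimes B$ holds if and only if $A\otimes B$ is pseudocompact,
\item[(iii)] $M(A\otimes B)=M(A)\otimes B$ for every C$^{\ast}$-algebra $A$ with countable local units.
\end{enumerate}
\end{theorem}
\begin{proof}
Both conditions in (ii) hold when $A$ is finite dimensional, so (i) implies (ii) by Theorem~\ref{t:main}. If $A$ has countable local units, then $A\otimes B$ is pseudocompact by Proposition~\ref{p:product}(ii), so (ii) implies (iii). Finally, (iii) implies (i) by Example~\ref{e:noS}.
\end{proof}

\end{document}
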